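\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\aa}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\qtype}{\operatorname{Qtype}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

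\title{The range of the enriched count of bitangents to a smooth plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson and Vogt defined a count of the bitangents to a smooth plane quartic with values in the Grothendieck--Witt ring. It depends on the curve and on a line at infinity, and over $\rr$ it takes exactly five values. We determine its set of values over every field of characteristic not $2$. The answer is a spinor norm condition on a quadratic form of rank $5$. For curves of any degree, we give the optimal bound on the anisotropic part of the count, and we find all of its values over local and global fields. We also show that no other weighting of the $28$ bitangents gives a constant count, valid over all fields, with nonzero signature.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field in which $2$ is invertible. A smooth quartic $Q\subset\pp^2_k$ has $28$ bitangents over $\bar k$, but the number defined over $k$ varies with $Q$. Following the enriched count of lines on a cubic surface by Kass--Wickelgren \cite{KW}, Larson and Vogt \cite{LV} fixed a line at infinity $L_\infty$ and used it to give each bitangent a weight in the Grothendieck--Witt ring $\GW(k)$. The problem has no relative orientation, so the sum of these weights need not be constant. They computed it in two situations. If $k=\rr$ and $Q$ has no real point on $L_\infty$, the sum is $16\qf{1}+12\qf{-1}$. If $k$ is arbitrary and $L_\infty$ is itself a bitangent, the sum over the other $27$ is $15\qf{1}+12\qf{-1}$.

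Over $\rr$, Larson and Vogt conjectured that the signature always lies in $\{0,2,4,6,8\}$, and proved the lower bound. Kummer--McKean \cite{KM} proved the upper bound. Blomme \cite{Bl}, extending a theorem of Fabricius-Bjerre, then gave a formula for the signed count of a generic real curve of any degree in terms of its asymptotes. He deduced that this count is even and nonnegative, and suggested that the asymptotes should also govern the count over other fields. Kummer \cite{Ku} obtained signed counts of real theta characteristics in higher genus. Over Henselian valued fields, Markwig--Payne--Shaw \cite{MPS} showed how to compute the count for quartics with smooth generic tropicalization.

The conjecture of Larson and Vogt is the real case of a question that makes sense for every $k$: \emph{which elements of $\GW(k)$ are enriched counts of bitangents?} We answer it completely for quartics, and prove sharp results in all higher degrees.

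\subsection{The count relative to a line}

We write $\qf{a_1,\dots,a_n}$ for the form $\sum a_ix_i^2$, and $\hh=\qf{1,-1}$. All quadratic forms are nondegenerate. An element of $\GW(k)$ is determined by its rank and its image in the Witt ring $\W(k)$. Its \defi{anisotropic rank} is the rank of the anisotropic form with the same image in $\W(k)$. For an \'etale $k$-algebra $A$ and $\delta\in A^\times$, the form $x\mapsto\Tr_{A/k}(\delta x^2)$ is denoted by $\Tr_{A/k}\qf{\delta}$. We put $T_A=\Tr_{A/k}\qf{1}$ and $\disc A=\det T_A$.

Let $C=V(f)\subset\pp^2_k$ be a smooth curve of degree $d\geq4$. A \defi{bitangent} is a pair $(L,Z)$ of a line and an effective divisor of degree $2$ on $C$ such that $2Z\leq L\cdot C$. A line $L_\infty$ defined over $k$ is \defi{admissible} if $Z\cap L_\infty=\varnothing$ for every bitangent over $\bar k$. This is the condition needed for all the weights to be defined.

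Given a bitangent with residue field $K$, choose affine coordinates on $\pp^2_K\smallsetminus L_\infty$ with $L=V(y)$. Write $f(x,0)=\zeta(x)^2h(x)$, where $\zeta$ is the monic equation of $Z$. Call the bitangent \defi{simple} if $h$ is invertible on $Z$, and in that case put
\[
\qtype_{L_\infty}(L,Z)=\qf{\Nm_{Z/K}(h\,\partial_yf)}\in\GW(K).
\]
When $d=4$, the factor $h$ is a nonzero constant, so every bitangent is simple and this is the type of \cite{LV}. Over $\rr$ it is the sign used in \cite{Bl}. The \defi{enriched count} is
\[
\beta(C,L_\infty)=\sum_{(L,Z)}\Tr_{K/k}\qtype_{L_\infty}(L,Z)\in\GW(k),
\]
where bitangents that are not simple are counted by their local index (Definition \ref{def}). Its rank is Pl\"ucker's number $b_d=\frac12d(d-2)(d^2-9)$.

\subsection{Statement of results}

We say that a quadratic form $q$ satisfies the \defi{spinor condition} if some product of an odd number of nonzero values of $q$ is a square. Equivalently, $q$ has an isometry with determinant $-1$ and trivial spinor norm.

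\begin{ithm}\label{main}
Let $k$ be any field of characteristic not $2$. The classes $\beta(Q,L_\infty)$, for $Q$ a smooth plane quartic over $k$ and $L_\infty$ an admissible line, are exactly the classes
\[
13\qf{1}+10\qf{-1}+q\ \in\ \GW(k)
\]
where $q$ is a quadratic form of rank $5$ satisfying the spinor condition.

If $Q\cap L_\infty=\Spec A$ is \'etale, then $q=\qf{\disc A}+\Tr_{A/k}\qf{-2\delta}$, where the value of $\delta\in A^\times$ at a point $p$ is the discriminant of the degree $2$ divisor $T_pQ\cdot Q-2p$.
\end{ithm}

\begin{rem}
Over $\rr$, the spinor condition says that $q$ is not negative definite, which gives the signatures $0,2,4,6,8$. The condition is also a restriction over fields with no orderings. For instance, take $q=\qf{t_1,t_2,t_3,t_4,t_1t_2t_3}$ over $\cc(\!(t_1)\!)\cdots(\!(t_4)\!)$. Up to squares, every nonzero value of $q$ is one of its five entries, and these are monomials of odd degree. So this $q$ does not occur. Both constant counts of \cite{LV} follow from Theorem \ref{main}; see Section \ref{recover}.
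\end{rem}

In particular, the count for a quartic has anisotropic rank at most $8$. Our second result is the optimal form of this bound in every degree. Let $s(n)$ be the number of ones in the binary expansion of $n$.

\begin{ithm}\label{bound}
Let $C$ be a smooth plane curve of degree $d\geq 4$ over $k$, and let $L_\infty$ be admissible. Then $\beta(C,L_\infty)$ has anisotropic rank at most
\[
2d\,\bigl(d-2-s(d-2)\bigr).
\]
For every $d$, equality holds for some curve over a rational function field over $\rr$.
\end{ithm}

Over many fields we can find every value in every degree. Recall that the \defi{Hasse number} $\tilde u(k)$ is the supremum of the ranks of the anisotropic forms that are indefinite at every ordering of $k$. It is at most $4$ for all local and global fields.

\begin{ithm}\label{global}
Let $d\geq4$, and let $k$ be an infinite field with $\tilde u(k)\leq d+1$. A class of rank $b_d$ in $\GW(k)$ is the enriched count of a smooth curve of degree $d$, relative to an admissible line, if and only if its signature at every ordering of $k$ lies between $0$ and $2d\lfloor (d-2)/2\rfloor$.
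\end{ithm}

\begin{rem}
The upper bounds in Theorems \ref{bound} and \ref{global} agree only for $d=4,5$. For sextics they are $36$ and $24$, so the real bound does not persist over general fields. Theorem \ref{main} has an analogue for quintics over infinite fields (Remark \ref{quintic}). For $d\geq6$ we do not determine the exact set of values outside the setting of Theorem \ref{global}.
\end{rem}

Finally, one might hope that a better definition of the type would give the constant $16\qf{1}+12\qf{-1}$ for all quartics over all fields. This is impossible, even if the weights are chosen freely for each curve.

\begin{ithm}\label{nogo}
There is a smooth plane quartic over $k=\rr(t_1,\dots,t_7)$ with the following property. If weights $w_L\in k(L)^\times$ on its bitangents satisfy
\[
\sum_L\Tr_{k(L)/k}\qf{w_L}=m\qf{1}+(28-m)\qf{-1},
\]
then $m=14$.
\end{ithm}

In Section \ref{crit} we express the count through trace forms and construct curves with prescribed asymptotes. Section \ref{forms} contains the results on quadratic forms that control the range. The theorems are proved in Sections \ref{quartics}--\ref{weights}. Our reference for standard facts on quadratic forms is \cite{Lam}.

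\section{Bitangents and asymptotes}\label{crit}

In this section we view bitangents as critical points of a map from the surface $Y=\Sym^2C$ to $L_\infty$. The resulting formula lifts Blomme's real formula \cite{Bl} to $\W(k)$. Euler characteristics of Hilbert squares were used for a different signed count of real bitangents in \cite{BBG}.

Let $\psi$ be a morphism from a smooth surface $S$ to $\pp^1$. Then $d\psi$ is a section of $E=\Omega_S\otimes\psi^*T_{\pp^1}$, which is relatively oriented because $\det E\otimes\omega_S=(\omega_S\otimes\psi^*T_{\pp^1})^{\otimes2}$. Write $\mu_y(\psi)\in\GW(k)$ for the local index at an isolated zero $y$. At a nondegenerate critical point it is $\Tr_{k(y)/k}\qf{\det\operatorname{Hess}_y\psi}$. We use three known facts, in which $\chi$ is the quadratic Euler characteristic.

\begin{enumerate}
\item[(a)] If $S$ is projective and $\psi$ has finitely many critical points, then $\sum_y\mu_y(\psi)=\chi(S)$ in $\W(k)$. This is Levine's quadratic Riemann--Hurwitz formula \cite{Le}.
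\item[(b)] Blowing up a finite \'etale subscheme $\Spec P\subset S$ adds $\qf{-1}T_P$ to $\chi(S)$ \cite{Le,Ho}. If $C$ has genus $g$, then $\chi(\Sym^2C)=(1-g)\qf{1}$ in $\W(k)$ \cite[Thm.~1]{BV}.
\item[(c)] If $S$ and $\psi$ are defined over $k[\![t]\!]$, with $S$ smooth and the critical scheme finite over this ring, then the sums of local indices on the two fibers are the fibers of a single nondegenerate form over $k[\![t]\!]$, the Scheja--Storch form \cite{BW}.
\end{enumerate}

\subsection{The local index}

Each $Z\in Y$ spans a line $L_Z$. Put $\psi(Z)=L_Z\cap L_\infty$, which is defined unless $Z\subset L_\infty$. Let $Y^\circ=\Sym^2(C\smallsetminus L_\infty)$.

\begin{lem}\label{local}
The critical points of $\psi$ on $Y^\circ$ are the $Z$ for which $(L_Z,Z)$ is a bitangent. At a simple bitangent with residue field $K$,
\[
\qf{-1}\,\mu_Z(\psi)=\Tr_{K/k}\qtype_{L_\infty}(L_Z,Z).
\]
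\end{lem}

\begin{proof}
Let $Z\in Y^\circ(K)$. Choose affine coordinates with $L_Z=V(y)$ and $Z=V(y,\zeta)$, and with the vertical direction not tangent to $C$ along $Z$. Formally along $Z$, the curve is a graph $y=\varphi(x)$, with $\varphi=\zeta w_1$ in the $\zeta$-adic completion of $K[x]$. The divisors near $Z$ have equations $\zeta+u$ with $u=u_1x+u_0$, and $u_0,u_1$ are local coordinates on $Y$. The line spanned by such a divisor is the graph of the remainder of $\varphi$ modulo $\zeta+u$, and we may identify $\psi$ with its slope.

Let $\lambda\colon K[x]/(\zeta)\to K$ take a linear polynomial to its coefficient of $x$. The pairing $\lambda(uv)$ has determinant $-1$ in the basis $1,x$. Since $\zeta\equiv-u$ modulo $\zeta+u$, the linear part of $\psi$ is $-\lambda(w_1u)$. It vanishes if and only if $\varphi=\zeta^2w$ for some $w$, which is the condition of bitangency. In that case the quadratic part of $\psi$ is $\lambda(wu^2)$, with Hessian determinant $-4\Nm_{Z/K}(w)$. Finally, $f(x,\varphi)=0$ gives $w\equiv-h/\partial_yf\pmod\zeta$.
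\end{proof}

If $L_\infty$ is admissible, the bitangents form a closed subset of $Y$ contained in the affine variety $Y^\circ$, so there are finitely many. The next definition therefore makes sense, and it extends the one in the introduction.

\begin{defin}\label{def}
For $L_\infty$ admissible, $\beta(C,L_\infty)=\qf{-1}\sum\mu_Z(\psi)$, summed over the critical points in $Y^\circ$.
\end{defin}

\subsection{The contribution at infinity}

Suppose that $L_\infty$ is transverse to $C$, and write $C\cap L_\infty=\Spec A$. For $p\in C\cap L_\infty$, the asymptote $T_pC$ cuts out a residual divisor $T_pC\cdot C-2p$ of degree $d-2$. The line $L_\infty$ is admissible exactly when all these divisors are geometrically reduced. Together they then form $\Spec R$ for an \'etale $A$-algebra $R$ of degree $d-2$.

Let $P(A)$ be the \'etale algebra whose geometric points are the unordered pairs of distinct geometric points of $A$. Put $c_d=d(d-3)/2$, which is one less than the genus of $C$.

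\begin{prop}\label{formula}
If $L_\infty$ is admissible and transverse to $C$, then $\beta(C,L_\infty)$ has rank $b_d$, and
\begin{equation}\label{eqformula}
\beta(C,L_\infty)=T_{P(A)}+c_d\qf{1}-T_R\qquad\text{in }\W(k).
\end{equation}
\end{prop}

\begin{proof}
The map $Y\to{\pp^2}^\vee$, $Z\mapsto L_Z$, is \'etale over $[L_\infty]$, with fiber $\Spec P(A)$. Let $\tilde Y$ be the blowup of $Y$ along this fiber. Then $\psi$ extends to a morphism $\tilde Y\to L_\infty$. It is smooth along the exceptional curves, since there it is an \'etale map to the blowup of ${\pp^2}^\vee$ at $[L_\infty]$ followed by a $\pp^1$-bundle.

The remaining points outside $Y^\circ$ are the $Z=p+r$ with $p\in L_\infty$ and $L_Z\neq L_\infty$. Work over the residue field of $Z$, in an affine chart containing $Z$, with coordinates $(u,v)$ such that $L_\infty=V(u)$ and $L_Z=V(v)$. Then $u$ is a local parameter on $C$ at $p$, and $\psi$ is the value of $v$ where the secant meets $u=0$.

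First let $r\neq p$. Write $C$ as $v=u\,m(u)$ near $p$, and let $(u',v')$ be a point of $C$ near $r$. Then
\[
\psi=u\gamma,\qquad\gamma=\frac{m(u)u'-v'}{u'-u}.
\]
So $Z$ is critical if and only if $m(0)=0$, that is, $L_Z=T_pC$. In that case $r$ is a reduced point of the residual divisor, so $v'$ is a local parameter at $r$. Hence $u,\gamma$ are local coordinates on $Y$.

Next let $r=p$. Write $C$ as $v=a_2u^2+a_3u^3+\cdots$, and nearby divisors as $u^2+e_1u+e_0=0$. Taking the constant term of the remainder gives
\[
\psi=e_0\gamma,\qquad \gamma=-a_2+a_3e_1+a_4e_0+\text{(higher terms)}.
\]
So $Z$ is critical if and only if $a_2=0$, that is, $p$ lies on its own residual divisor. In that case $a_3\neq0$ by admissibility, and $e_0,\gamma$ are local coordinates.

Thus the critical scheme outside $Y^\circ$ is $\Spec R$, and at each of its points $\psi$ is a product of two local coordinates. These points contribute $\qf{-1}T_R$. By (a) and (b),
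\[
-\beta(C,L_\infty)-T_R=\chi(\tilde Y)=-c_d\qf{1}-T_{P(A)}\qquad\text{in }\W(k),
\]
which is \eqref{eqformula}. The rank of $\beta(C,L_\infty)$ is $\deg c_2(E)-d(d-2)$. This is constant on the connected family, over $\zz[1/2]$, of smooth curves transverse to $L_\infty$. For a general complex curve it is $b_d$ by Pl\"ucker's formula.
\end{proof}

If $A=k^d$ and $R=\prod R_i$ accordingly, then \eqref{eqformula} reads
\begin{equation}\label{split}
\beta(C,L_\infty)=\sum_{i=1}^d\bigl((d-2)\qf{1}-T_{R_i}\bigr)\qquad\text{in }\W(k).
\end{equation}
Admissible lines that are tangent to $C$ are handled by the next lemma.

\begin{lem}\label{move}
Let $L_\infty$ be admissible and let $K=k(\!(t)\!)$. There is an admissible line $L'$ over $K$, transverse to $C_K$, such that $\beta(C_K,L')$ is the image of $\beta(C,L_\infty)$ in $\GW(K)$.
\end{lem}

\begin{proof}
The lines over $k[\![t]\!]$ reducing to $L_\infty$ are Zariski dense in the dual plane over $K$, so one of them, $L'$, is transverse to $C_K$. It is admissible because its reduction is. Consider the map $\psi$ defined by $L'$, on the open subset of $Y_{k[\![t]\!]}$ where $Z$ is disjoint from $L'$. By Lemma \ref{local}, its critical scheme is supported on the constant family of bitangents, so it is finite over $k[\![t]\!]$. Now apply (c), and note that every nondegenerate form over $k[\![t]\!]$ is extended from $k$.
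\end{proof}

Anisotropic forms over $k$ stay anisotropic over $k(\!(t)\!)$, and every ordering of $k$ extends to $k(\!(t)\!)$. So statements about ranks, anisotropic ranks and signatures of counts need only be proved for transverse lines.

\subsection{Curves with prescribed asymptotes}

\begin{lem}\label{smooth}
Let $F,G$ be ternary forms of the same degree. Suppose that $V(F)$ has only ordinary nodes and that $G$ vanishes at none of them. Then $V(F+tG)$ is smooth for all $t$ outside a finite subset of $\aa^1$.
\end{lem}

\begin{proof}
The singular points of the members form a closed subset $\Sigma\subset\pp^2\times\aa^1$. Near a node, the members are level sets of $F/G$, which has an isolated critical point there. So the points of $\Sigma$ over $t=0$ are isolated in $\Sigma$. By properness, no component of $\Sigma$ dominates $\aa^1$.
\end{proof}

\begin{lem}\label{realize}
Let $k$ be infinite and let $A$ be an \'etale algebra of degree $d\geq 4$. Let $R$ be one of the following:
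\begin{enumerate}
\item[(i)] $A\otimes B$, with $B$ \'etale of degree $d-2$ over $k$;
\item[(ii)] $A[\sqrt\delta]\times(A\otimes B)$, with $\delta\in A^\times$ and $B$ \'etale of degree $d-4$ over $k$.
\end{enumerate}
Then $(A,R)$ arises from a smooth curve of degree $d$ and an admissible transverse line.
\end{lem}

\begin{proof}
Take $L_\infty=V(z)$. Choose a generator $\theta$ of $B$ and let $g_B=\Nm_{B/k}(x-\theta z)$, with $g_B=1$ if $B=0$. In case (i) put $g=g_B$ and $\delta=1$. In case (ii) put $g=(z^2-xy)g_B$. For $b\in A$ consider
\[
\ell=y-\tfrac14(\delta-b^2)x-bz,
\]
with conjugates $\ell_1,\dots,\ell_d$ over $\bar k$. The restriction of $z^2-xy$ to $V(\ell)$ has discriminant $\delta$. Hence $V(\ell,g)\cong\Spec R$ over $A$.

We claim that for general $b$, each line $V(\ell_i)$ is transverse to $V(zg\prod_{j\neq i}\ell_j)$. The condition is Zariski open and $k$ is infinite, so it is enough to satisfy it over $\bar k$. There we choose the conjugates $b_1,\dots,b_d$ in turn. A given point of $\pp^2$ lies on $V(\ell_i)$ for at most two values of $b_i$. So we can make $V(\ell_i)$ avoid the finitely many singular points of $V(zg\ell_1\cdots\ell_{i-1})$. Since $V(\ell_i)$ is never tangent to the conic, this proves the claim.

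By Lemma \ref{smooth}, the form $f=\Nm_{A/k}(\ell)+tz^2g$ defines a smooth curve for some $t\in k^\times$. This curve meets $L_\infty$ in the $d$ distinct points $V(\ell_i,z)$, which form $\Spec A$. The restriction of $f$ to $V(\ell_i)$ is $tz^2g$. So the $V(\ell_i)$ are the asymptotes, and the residual divisors form $\Spec R$.
\end{proof}

\section{Trace forms and spinor norms}\label{forms}

We write $\phi\subset\phi'$ if $\phi$ is an orthogonal summand of $\phi'$. By Springer's theorem, both this relation and isometry can be tested after a field extension of odd degree. After such an extension, an \'etale algebra of odd degree has the form $k\times A'$. Likewise, one of even degree has the form $F[\sqrt a]$, because the number of partitions of its geometric points into pairs is odd. For $A=F[\sqrt a]$ we have
\begin{equation}\label{tower}
T_A=\qf{2}\bigl(T_F+\Tr_{F/k}\qf{a}\bigr),\qquad \disc A=\Nm_{F/k}(a)\ \text{ modulo squares}.
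\end{equation}

\subsection{The algebra of pairs}

\begin{lem}\label{pairs}
Let $A=F[\sqrt a]$. Write $F\otimes F=F\times F'$, so that the $F$-algebra $F'$ parametrizes ordered pairs of distinct points of $F$. Let $\nu\in P(F)$ be the function $\{i,j\}\mapsto a_ia_j$. Then
\[
T_{P(A)}=T_F+T_{P(F)}+\Tr_{P(F)/k}\qf{\nu}+\Tr_{F/k}\bigl(\qf{a}\Tr_{F'/F}\qf{1}\bigr).
\]
Consequently, every \'etale algebra $A$ of degree $4$ satisfies
\begin{equation}\label{four}
T_{P(A)}=\qf{1,\disc A}+\qf{2}T_A.
\end{equation}
\end{lem}

\begin{proof}
The geometric points of $A$ are the $(i,\alpha_i)$, with $i$ a point of $F$ and $\alpha_i^2=a_i$. The pairs lying over a single $i$ contribute $T_F$. Every other pair lies over some $\{i,j\}$, and there are four over each. A function on these pairs is uniquely of the form
\[
u_{\{i,j\}}+v_{\{i,j\}}\alpha_i\alpha_j+w_{ij}\alpha_i+w_{ji}\alpha_j,
\]
and it is defined over $k$ exactly when $u,v\in P(F)$ and $w\in F'$. The sum of its squares over the four pairs is $4(u^2+a_ia_jv^2+a_iw_{ij}^2+a_jw_{ji}^2)$. This gives the first formula.

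For \eqref{four} we may assume that $A=F[\sqrt a]$ with $F$ quadratic. Then $P(F)=k$, $F'=F$ and $\nu=\Nm_{F/k}(a)$, and we conclude by \eqref{tower}.
\end{proof}

If $n=2^{j_1}+\dots+2^{j_s}$ is the binary expansion of $n$, put $\sigma_n=\qf{2^{j_1},\dots,2^{j_s}}$. This form has rank $s(n)$, and
\[
\sigma_{2e}=\qf{2}\sigma_e,\qquad\sigma_{2e+1}=\sigma_{2e}+\qf{1}.
\]
Serre \cite{Se} observed that
\begin{equation}\label{serre}
\sigma_n\subset T_B\qquad\text{for every \'etale algebra $B$ of degree $n$};
\end{equation}
this follows by induction from the reductions above and \eqref{tower}. We need a version for the algebra of pairs.

\begin{lem}\label{common}
If $A$ is \'etale of degree $d\geq3$, then $\sigma_{d-2}\,T_A\subset T_{P(A)}+c_d\qf{1}$.
\end{lem}

\begin{proof}
We use induction on $d$, over all fields at once. For $d=3$ we have $P(A)\cong A$, and the claim is an equality.

Let $d\geq5$ be odd. We may assume that $A=k\times A'$, so $P(A)=A'\times P(A')$. We have $c_d=c_{d-1}+d-2$, and $\sigma_{d-2}\subset(d-2)\qf{1}$ by \eqref{serre}. By induction,
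\[
T_{P(A)}+c_d\qf{1}\ \supset\ T_{A'}+\sigma_{d-3}T_{A'}+\sigma_{d-2}=\sigma_{d-2}T_A.
\]

Let $d=2e\geq4$. We may assume that $A=F[\sqrt a]$. The algebra $k\times F$ has degree $e+1<d$, and $P(k\times F)=F\times P(F)$. Since $c_{e+1}\leq c_d$, induction gives
\[
\sigma_{e-1}T_F\subset T_F+T_{P(F)}+c_d\qf{1}.
\]
Applying \eqref{serre} over each field factor of $F$ gives $\sigma_{e-1}\subset\Tr_{F'/F}\qf{1}$. So by Lemma \ref{pairs}, the form $T_{P(A)}+c_d\qf{1}$ contains
\[
\sigma_{e-1}\bigl(T_F+\Tr_{F/k}\qf{a}\bigr)=\sigma_{e-1}\qf{2}T_A=\sigma_{d-2}T_A.\qedhere
\]
\end{proof}

\subsection{The spinor condition}

We normalize the spinor norm so that the reflection in a vector $v$ has spinor norm $q(v)$.

\begin{lem}\label{necessary}
For every \'etale algebra $A$ of degree $d\geq2$ and every $\delta\in A^\times$, the form $\qf{\disc A}+\Tr_{A/k}\qf{\delta}$ satisfies the spinor condition.
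\end{lem}

\begin{proof}
Let $\phi=\Tr_{A/k}\qf{\delta}$. It suffices to show that, up to squares, $\disc A$ is a product of an even number of values of $\phi$. Write the algebra of ordered pairs of distinct points of $A$ as $P[\sqrt D]$, where $P=P(A)$. A transposition acts on ordered pairs as a product of $2d-3$ transpositions. So $A$ and $P[\sqrt D]$ have the same discriminant, which is $\Nm_{P/k}(D)$ by \eqref{tower}.

Let $K$ be a field factor of $P$. Then $K[\sqrt D]$ is a factor of $A\otimes K$. Choose $w$ in this factor with $\phi_K(w)\neq0$. Since $\phi_K(w\sqrt D)=D\,\phi_K(w)$, the element $D\in K^\times$ is a product of two values of $\phi_K$ up to squares. Knebusch's norm principle \cite[Ch.~VII, \S5]{Lam} states that the norm of a nonzero value of $\phi_K$ is a product of $[K:k]$ values of $\phi$. Hence $\Nm_{K/k}(D)$ is a product of $2[K:k]$ values of $\phi$ up to squares. Now multiply over all $K$.
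\end{proof}

\begin{lem}\label{sufficient}
Let $d\in\{4,5\}$. Every form $q$ of rank $d+1$ satisfying the spinor condition is isometric to $\qf{\disc A}+\Tr_{A/k}\qf{\delta}$ for some \'etale algebra $A$ of degree $d$ and some $\delta\in A^\times$.
\end{lem}

\begin{proof}
If $q$ represents $1$, take $A=k^d$. So we may assume that $q$ is anisotropic. Choose an isometry with determinant $-1$ and trivial spinor norm. Like any isometry of determinant $-1$, it sends some $v\neq0$ to $-v$. Its restriction $\rho$ to $V=v^\perp$ has determinant $1$ and spinor norm $q(v)$. We must write $q|_V=\Tr_{A/k}\qf{\delta}$ with $\disc A=q(v)$. If $d=5$, then $\rho$ fixes a nonzero vector, which we split off as a factor $k$ of $A$. So we may assume that $\dim V=4$.

We first find a quadratic \'etale algebra $F$ of self-adjoint operators commuting with $\rho$, such that $V$ is free of rank $2$ over $F$ and $\det_F\rho=1$. Since $V$ is anisotropic, it is an orthogonal sum of simple $k[\rho]$-modules. On a simple summand, $k[\rho]$ acts through a field, and taking adjoints induces the automorphism $\rho\mapsto\rho^{-1}$ of this field. If this automorphism is trivial, the summand is a line with $\rho=\pm1$. Otherwise the summand has even dimension and $\rho$ has determinant $1$ on it. If $V$ is simple, we take $F$ to be the fixed field of the automorphism. If not, note that the eigenvalues $1$ and $-1$ both have even multiplicity. So $V$ is an orthogonal sum of two invariant planes on which $\rho$ has determinant $1$, and we take $F=k\times k$.

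Now $q|_V=\Tr_{F/k}\circ\,\phi$ for a unique binary form $\phi$ over $F$, and $\rho\in\operatorname{SO}(\phi)$. Write $\rho=\tau_u\tau_w$ as a product of two reflections over $F$, and put $a=\phi(u)\phi(w)\in F^\times$. Over $k$, the isometry $\tau_u$ is $-1$ on $Fu$ and $1$ on its orthogonal complement. Its spinor norm is therefore the determinant of $q|_{Fu}$, which is $\disc F\cdot\Nm_{F/k}\phi(u)$. It follows that $q(v)=\Nm_{F/k}(a)$ up to squares.

Let $(\ ,\ )$ be the $F$-bilinear form with $(x,x)=\phi(x)$, and define
\[
Mx=(x,u)w+(x,w)u-(u,w)x.
\]
The operator $M$ is self-adjoint and has trace zero over $F$, so $M^2$ is a scalar. From $Mu=\phi(u)w$ and $Mw=\phi(w)u$ we get $M^2=a$. Thus $M$ has characteristic polynomial $X^2-a$, and $V$ is free of rank one over $A=F[\sqrt a]$, which acts by self-adjoint operators. Hence $q|_V\cong\Tr_{A/k}\qf{\delta}$ for some $\delta\in A^\times$. By \eqref{tower}, $\disc A=q(v)$.
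\end{proof}

\section{Enriched counts for quartics}\label{quartics}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $L_\infty$ is transverse to $Q$. Then $R=A[\sqrt\delta]$, so $T_R=\qf{2}T_A+\Tr_{A/k}\qf{2\delta}$. Proposition \ref{formula} and \eqref{four} give
\[
\beta(Q,L_\infty)=3\qf{1}+\qf{\disc A}+\Tr_{A/k}\qf{-2\delta}\qquad\text{in }\W(k).
\]
As the rank is $28$, this is the formula in the theorem. The form $q$ satisfies the spinor condition by Lemma \ref{necessary}.

Now let $L_\infty$ be any admissible line, and let $K=k(\!(t)\!)$. By Lemma \ref{move}, the class $\beta(Q,L_\infty)-3\qf{1}$ has anisotropic rank at most $5$ over $K$, and hence over $k$. So $\beta(Q,L_\infty)=13\qf{1}+10\qf{-1}+q$ for a form $q$ of rank $5$, and $q_K$ satisfies the spinor condition. If $q$ is isotropic, it represents $1$. If it is anisotropic, taking terms of lowest order shows that each nonzero value of $q_K$ is a value of $q$ times a square. In both cases $q$ satisfies the spinor condition.

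Conversely, let $q$ be a form of rank $5$ satisfying the spinor condition. By Lemma \ref{sufficient} we may write $q=\qf{\disc A}+\Tr_{A/k}\qf{-2\delta}$. If $k$ is infinite, Lemma \ref{realize}(ii) gives a quartic with these $A$ and $\delta$.

If $k$ is finite, forms of rank $5$ are classified by their determinant, and $\qf{\disc A}+\Tr_{A/k}\qf{-2\delta}$ has determinant $\Nm_{A/k}(\delta)$. So we need examples in which this norm is a square and a nonsquare. Take $L_\infty=V(z)$ and
\[
f=z^4-xyz^2+F(x,y),\qquad F(1,0)F(0,1)\neq0.
\]
Since $\partial_zf=2z(2z^2-xy)$, this quartic is smooth whenever $F$ and $x^2y^2-4F$ have no repeated factors. The asymptotes are the lines $y=\theta x$ with $F(1,\theta)=0$, on which $f=z^2(z^2-\theta x^2)$. So $L_\infty$ is admissible, $\delta=\theta$, and $\Nm(\delta)=F(1,0)/F(0,1)$. The choice $F=(y^4+cx^4)/4$ realizes every norm $c\notin\{0,1/4\}$. This covers both square classes unless $k=\ff_3$. There, the missing class $1$ is realized by $F=-(y^4+x^3y+x^4)$, because $\theta^4+\theta+1$ and $\theta^4+\theta^2+\theta+1$ are separable over $\ff_3$.
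\end{proof}

\begin{rem}\label{quintic}
The same proof shows that over an infinite field, the enriched counts of smooth quintics are exactly the classes $55\hh+\qf{1,1,1,2}+q$, where $q$ has rank $6$ and satisfies the spinor condition. Only the first computation changes. By \eqref{serre}, $\Tr_{R/A}\qf{1}=\qf{1,2,2\delta}$, where $\delta$ is the discriminant of $R$ over $A$. Reducing to $A=k\times A'$ and using \eqref{four} gives $T_{P(A)}+\qf{2}=\qf{1,2}T_A+\qf{\disc A}$. Since $\qf{1,1}=\qf{2,2}$, formula \eqref{eqformula} becomes $\qf{1,1,1,2}+\qf{\disc A}+\Tr_{A/k}\qf{-2\delta}$.
\end{rem}

\subsection{The two constant counts}\label{recover}

We explain how the theorems of \cite{LV} fit into Theorem \ref{main}. If $k=\rr$ and $A=\cc\times\cc$, then $q=\qf{1}+2\hh$, and the count is $16\qf{1}+12\qf{-1}$. Any real line missing $Q(\rr)$ can be moved slightly to an admissible one of this kind, without changing the signs of the real bitangents.

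Next let $M=V(y)$ be a bitangent defined over $k$, and write $f=\zeta(x)^2+y\,c(x)+O(y^2)$ in a chart containing its divisor of tangency $Z$. Over $K=k(\!(t)\!)$, let $L_\infty$ be the line $y=t$, which is admissible and transverse. Replacing an equation $z$ of the line at infinity by $z'$ multiplies the type of a bitangent by the norm of $z'/z$ on its divisor of tangency. So $M$ has type $\qf{\Nm_Z c}$, and the other $27$ bitangents have the same types relative to $L_\infty$ as relative to $M$.

If $Z$ is reduced, then $A=\mathcal O(Z_K)[\sqrt{-tc}]$, so $\disc A=\Nm_Zc$. The asymptote near one point of $Z$ has slope of order $\sqrt t$, and passes the other point at a height of order $\sqrt t$. So $\delta$ is a uniformizer in each factor of $A$. Up to squares it is $\sqrt{-tc}$ times a unit of $\mathcal O(Z)$, and therefore $\Tr_{A/K}\qf{-2\delta}$ is hyperbolic.

If $Z$ is not reduced, take $\zeta=x^2$. Then $A=K[\pi]/(\pi^4-\tau)$ with $\tau=-c(0)t$, so $T_A=\qf{1,\tau}+\hh$ and $\disc A=-\tau$. To leading order the residual divisor is $x^2+2\pi x+3\pi^2=0$. So $\delta=-2$ up to squares, while $\Nm_Zc$ is a square.

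In both cases $q=\qf{\Nm_Zc}+2\hh$. Removing the contribution of $M$ leaves $15\qf{1}+12\qf{-1}$.

\section{Enriched counts in higher degree}\label{higher}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{move} we may assume that $L_\infty$ is transverse to $C$. Formula \eqref{eqformula} expresses the count in $\W(k)$ as the difference of the forms $T_{P(A)}+c_d\qf{1}$ and $T_R$, both of rank $d(d-2)$. The first contains $\sigma_{d-2}T_A$ by Lemma \ref{common}. So does the second, by \eqref{serre} applied to $R$ over each field factor of $A$. This common summand has rank $d\,s(d-2)$, and cancelling it gives the bound.

For sharpness, write $d-2=\sum_{j\in J}2^j$ in binary. Let $n=\max J$ and
\[
k=\rr(t_1,\dots,t_n),\qquad A=k^d,\qquad B=\prod_{j\in J}k(\sqrt{t_1},\dots,\sqrt{t_j}).
\]
By Lemma \ref{realize}(i) and \eqref{split}, some curve has count $d\bigl((d-2)\qf{1}-T_B\bigr)$ in $\W(k)$. The trace form of the $j$th factor of $B$ is diagonal, and its entries are the $2^j$ squarefree monomials in $t_1,\dots,t_j$. So the count is represented by a diagonal form with $d(d-2-|J|)$ entries equal to $1$, and equally many entries that are negatives of nonconstant squarefree monomials. Each monomial occurs with only one sign. Comparing terms of lowest lexicographic order shows that such a form is anisotropic.
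\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Put $r=\lfloor(d-2)/2\rfloor$. To prove necessity, we may assume that $L_\infty$ is transverse and that $k$ is real closed; the computation is as in \cite{Bl}. Suppose that $C\cap L_\infty$ consists of $n$ conjugate pairs and $d-2n$ rational points $p$. Let $r_p$ be the number of rational points of the residual divisor at $p$. The signature of a trace form is the number of rational points of the algebra, so by \eqref{eqformula} the count has signature
\[
\binom{d-2n}{2}+n+c_d-\sum_pr_p\ =\ 2n(n-1)+\sum_p(d-2-r_p).
\]
Each term $d-2-r_p$ lies between $0$ and $2r$, and $n-1\leq r$. So the signature lies between $0$ and $2dr$.

Conversely, let $\alpha\in\GW(k)$ have rank $b_d$, which is even, and all its signatures in $[0,2dr]$. A field of finite Hasse number has the strong approximation property: every open and closed set of orderings is the set where some element of $k^\times$ is negative \cite{ELP}. (For number fields this is weak approximation.) For $1\leq j\leq r-1$, choose $a_j\in k^\times$ that is negative exactly where the signature of $\alpha$ exceeds $2dj$. Then
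\[
\gamma=\alpha-d\qf{2}-d\sum_{j=1}^{r-1}\qf{2,-2a_j}
\]
has all its signatures in $[-d,d]$, and its rank is congruent to $d$ modulo $2$. If its anisotropic part had rank at least $d+2$, it would be indefinite at every ordering, contrary to $\tilde u(k)\leq d+1$. Hence $\gamma=\qf{-2\delta_1,\dots,-2\delta_d}$ in $\W(k)$ for some $\delta_i\in k^\times$.

Apply Lemma \ref{realize}(ii) with $A=k^d$, $\delta=(\delta_i)$ and $B=\prod_jk[\sqrt{a_j}]$, adding a factor $k$ to $B$ if $d$ is odd. For a quadratic algebra we have $2\qf{1}-T_{k[\sqrt a]}=\qf{2,-2a}$ in $\W(k)$. So by \eqref{split} the resulting curve has count
\[
\sum_{i=1}^d\qf{2,-2\delta_i}+d\sum_{j=1}^{r-1}\qf{2,-2a_j}=\alpha\qquad\text{in }\W(k).
\]
The count and $\alpha$ both have rank $b_d$, so they are equal in $\GW(k)$.
\end{proof}

\section{Other weights on the $28$ bitangents}\label{weights}

Our example for Theorem \ref{nogo} is a generic smoothing of four lines. Its bitangents fall into seven groups of four, as is familiar for tropically smooth quartics; see \cite{MPS}.

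Fix four real lines $V(\ell_i)$, no three concurrent, whose six intersection points $p_{ij}$ lie in the chart $z=1$. Let $t_{12},t_{13},\dots,t_{34}$ and $\epsilon$ be seven variables. Choose a quartic $G$ over $\rr(t_{12},\dots,t_{34})$ with $G(p_{ij})=t_{ij}$; a linear combination of the forms $z^2\ell_i\ell_j$ will do. By Lemma \ref{smooth}, the quartic $Q$ defined by
\[
f=\ell_1\ell_2\ell_3\ell_4+\epsilon G
\]
is smooth. We study it over $K=\rr(\!(t_{12})\!)\cdots(\!(t_{34})\!)(\!(\epsilon)\!)$. Consider the seven triples of variables
\[
\{t_{ij},t_{ik},t_{il}\}\quad\text{and}\quad\{\epsilon,t_{ij},t_{kl}\},\qquad\{i,j,k,l\}=\{1,2,3,4\},
\]
where $t_{ji}=t_{ij}$. Each pair of variables lies in exactly one triple.

\begin{lem}\label{fano}
The bitangents of $Q_K$ form seven closed points, one for each triple $\{a,b,c\}$. The corresponding residue field is $K(\sqrt{\pm ab},\sqrt{\pm ac})$ for suitable signs.
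\end{lem}

\begin{proof}
First take affine coordinates with $\ell_1=y$, and consider lines $y=\epsilon u(x)$ with $\deg u\leq1$. Then
\[
\epsilon^{-1}f(x,\epsilon u)=uH+G(x,0)+O(\epsilon),
\]
where $H$ is a real cubic whose roots $x_2,x_3,x_4$ are the coordinates of $p_{12},p_{13},p_{14}$. We ask that this polynomial equal $t_{12}\xi^2$ with $\deg\xi\leq2$. This is a system of five equations in five unknowns. Modulo $\epsilon$, it says that $\xi(x_j)^2=t_{1j}/t_{12}$ for $j=2,3,4$, and $u$ is then determined. These solutions are nondegenerate: if $\dot uH=2t_{12}\xi\dot\xi$, then $\dot\xi$ has three roots, so $\dot\xi=\dot u=0$. By Hensel's lemma they lift uniquely. As $\pm\xi$ give the same line, we get four bitangents. They are distinct since $u$ determines $\xi^2$, and the Galois group of $K(\sqrt{t_{12}t_{13}},\sqrt{t_{12}t_{14}})$ permutes them simply transitively. The same applies to the other $\ell_i$.

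Next take coordinates with $p_{12}=(x_1,0)$ and $p_{34}=(x_2,0)$. Put $\eta=\sqrt\epsilon$ and consider lines $y=\eta u(x)$, parametrized by $u_1=u(x_1)$ and $u_2=u(x_2)$. Substituting $x=x_1+\eta\xi_1$ gives
\[
\epsilon^{-1}f(x,\eta u)=\lambda(\xi_1-\mu u_1)^2-\kappa_1u_1^2+t_{12}+O(\eta),
\]
with $\lambda,\kappa_1\in\rr^\times$ and $\mu\in\rr$, because $V(y)$ is transverse to both branches at the node. Tangency means that this expression and its $\xi_1$-derivative vanish. Modulo $\eta$, the solutions are given by $\xi_1=\mu u_1$ and $u_1^2=t_{12}/\kappa_1$, and they are nondegenerate. In the same way, tangency near $p_{34}$ gives $u_2^2=t_{34}/\kappa_2$. Hensel's lemma yields four bitangents, whose heights over $x_1$ and $x_2$ have leading terms $\pm\sqrt{\epsilon t_{12}/\kappa_1}$ and $\pm\sqrt{\epsilon t_{34}/\kappa_2}$. By uniqueness of the lifts, the Galois group permutes these lines as it permutes their leading terms. So they form one closed point with the stated residue field. The same applies to the other two pairs of opposite nodes.

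The seven groups specialize to seven distinct lines, so we have found all $28$ bitangents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
We may extend scalars to $K$. Let $K'=K(\sqrt u,\sqrt v)$, with $u=\pm ab$ and $v=\pm ac$, be one of the fields in Lemma \ref{fano}. It is Henselian with residue field $\rr$, and its value group is generated by that of $K$ and the values of $\sqrt u$ and $\sqrt v$. So, up to squares, a weight $w\in K'^\times$ is one of
\[
\lambda,\qquad\lambda\sqrt u,\qquad\lambda\sqrt v,\qquad\lambda\sqrt{uv},\qquad\text{with }\lambda\in K^\times.
\]
In the last three cases $\Tr_{K'/K}\qf{w}$ is hyperbolic, since $w$ has trace zero to a subfield of index $2$. In the first case it is $\qf{\lambda}\qf{1,u}\qf{1,v}$. Let $S$ be the set of triples for which the first case occurs.

Suppose that the total is $m\qf{1}+(28-m)\qf{-1}$. It becomes hyperbolic over $K(\sqrt{-1})$, so its Clifford invariant vanishes there. In terms of quaternion algebras, this says that
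\[
0=\sum_{\{a,b,c\}\in S}(ab,ac)=\sum_{\{a,b,c\}\in S}\bigl((a,b)+(a,c)+(b,c)\bigr).
\]
Now $K(\sqrt{-1})$ is an iterated Laurent series field over $\cc$. In its Brauer group, the classes $(a,b)$ of the $21$ pairs of variables are linearly independent over $\ff_2$, as one sees by taking iterated residues. Each pair lies in only one triple, so $S$ is empty. The total is therefore hyperbolic over $K$. Taking the signature at any ordering of $K$ gives $m=14$.
\end{proof}

\end{document}
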